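\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{leftmargin=2.3em,itemsep=0pt,topsep=2pt,label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\diam}{\operatorname{diam}}

\title{Exact covers of graphs by balls of prescribed radii:\\
two-ball reductions, sharp bounds, and convex sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Burning Number Conjecture asserts that balls of radii $0,\ldots,k-1$ cover every connected graph on at most $k^2$ vertices. Norin and Turcotte proved it asymptotically, and Wu and Lu removed all error from the fractional statement behind that proof. We obtain exact results for actual covers, in which each prescribed radius is used once.

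For every $k$ and every $m\le k/2$, the $m$ radii $k-m,\ldots,k-1$ cover every connected graph with fewer than $(m+1)k$ vertices, and this bound is best possible. The same statement for $m=k-1$ would imply the conjecture. Our method also gives a covering inequality for arbitrary distinct radii. It yields $b(G)\le\lceil\sqrt{6n/5}+3/10\rceil$ for every connected graph of order $n$, where the previous bound valid for all $n$ had the constant $4/3$.

We also show that a long sequence of radii with a strictly convex profile covers every metric tree whose length is at most twice the sum of the radii. Paths are therefore exactly extremal for the radii $\lfloor i^p\rfloor$, $1\le i\le m$, when $p>1$ and $m$ is large. We do not prove the conjecture itself.
\end{abstract}

\section{Introduction}

In the burning process on a graph $G$, a new fire is lit in every round and the existing fires advance to all neighboring vertices. After $k$ rounds the fires occupy balls of radii $0,\ldots,k-1$. More generally, for a finite list $D$ of nonnegative integers, call $G$ \emph{$D$-burnable} if $V(G)$ is a union of balls, one for each radius in $D$. The burning number $b(G)$ is the least $k$ for which $G$ is $\{0,\ldots,k-1\}$-burnable.

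The process goes back to Alon~\cite{Alon} and was named by Bonato, Janssen, and Roshanbin~\cite{BJR}. They proposed that no connected graph burns more slowly than a path.

\begin{conjecture}[Burning Number Conjecture~\cite{BJR}]\label{conj:bnc}
Every connected graph $G$ of order $n$ satisfies $b(G)\le\lceil\sqrt n\rceil$.
\end{conjecture}

Bounds of the form $\sqrt{Cn}+O(1)$ were obtained with $C=12/7$ by Bessy et al.~\cite{Bessy}, with $C=3/2$ by Land and Lu~\cite{LandLu}, and with $C=4/3$ by Bastide et al.~\cite{Bastide}. The conjecture has been verified for spiders~\cite{BL}, caterpillars~\cite{LHH}, and trees without vertices of degree two~\cite{Murakami}, among other classes.

Norin and Turcotte~\cite{NT} proved that $b(G)\le(1+o(1))\sqrt n$. They cover small pieces of a metric tree at random so that the radii are almost uniformly distributed. Wu and Lu~\cite{WuLu} showed that the expected distribution can be controlled with no error at all. This does not give an exact theorem on burning, because a sampled cover need not use each radius once. Norin and Turcotte~\cite[Section~6]{NT} also raise the question of what happens for other sequences of radii.

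There are two basic obstructions to a cover by $m$ radii: a long path, and a spider with $m+1$ leaves no two of which fit in one ball. They almost coincide for the radii $0,\ldots,k-1$. We prove exact theorems on both sides of this critical case. The first concerns burning in $k$ rounds when fires are lit only in the first $m$ rounds.

\begin{theorem}\label{thm:half}
Let $k,m$ be integers with $1\le m\le k/2$. Every connected graph with fewer than $(m+1)k$ vertices is $\{k-m,\ldots,k-1\}$-burnable. Some tree with $(m+1)k$ vertices is not.
\end{theorem}

The same assertion for $m=k-1$ would imply Conjecture~\ref{conj:bnc}, since the ball of radius $0$ can cover one more leaf. For the radii of Theorem~\ref{thm:half}, the main lemma of Bastide et al.~\cite{Bastide} guarantees about $mk-m^2/4$ vertices. Our second theorem allows arbitrary distinct radii.

\begin{theorem}\label{thm:general}
Let $s_1<\cdots<s_m$ be positive integers. Every connected graph of order at most
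\[
 s_1+\sum_{j=1}^m\Bigl(s_j+\min\Bigl\{j,\frac{s_j+j+1}{3}\Bigr\}\Bigr)
\]
is $\{s_1,\ldots,s_m\}$-burnable.
\end{theorem}

The corresponding bounds in~\cite{LandLu} and~\cite{Bastide} have about $j/3$ and $j/2$ in place of the minimum. The minimum equals $j$ when $s_j\ge2j-1$, and the spiders of Theorem~\ref{thm:half} show that the coefficient of $j$ cannot then be raised. A consequence is that $b(G)\le\lceil\sqrt{6n/5}+3/10\rceil$ for every $n$.

Our third theorem lies on the side where the path is the obstruction.

\begin{theorem}\label{thm:convex}
Let $f:[0,1]\to[0,1]$ be a strictly convex increasing bijection. There is $\eta>0$ with the following property. If $m\ge1/\eta$ and $\rho_1,\ldots,\rho_m\in[0,1]$ satisfy $|\rho_i-f(i/m)|\le\eta$ for all $i$, then every finite metric tree of length at most $2\sum_i\rho_i$ is covered by balls of radii $\rho_1,\ldots,\rho_m$.
\end{theorem}

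An interval shows that the length $2\sum_i\rho_i$ is optimal.

Theorems~\ref{thm:half} and~\ref{thm:general} are proved by deleting pendant subtrees, as in~\cite{Bessy,LandLu,Bastide}. Those papers spend one radius at a time, whereas we spend two. The two-ball lemma of Norin and Turcotte covers a pendant piece by any suitable pair of radii with a given sum. We show that either this sum is attained exactly, or so many radii are missing that the cheapest available pair can be afforded. A potential function then accounts for both outcomes.

For Theorem~\ref{thm:convex} we count branches. If there are many, a few specially chosen balls save a positive fraction of the length. Strict convexity lets us set those radii aside, and we cover the rest by sampling from the theorem of Wu and Lu, in the manner of~\cite[Section~5]{NT}. If there are few branches, we lay the balls along walks in the tree and charge every loss to a branch. The idea of choosing a radius so that the boundary of its ball avoids short branches appears in the work of Bastide et al.~\cite{Bastide} on trees close to a path.

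These results fall short of Conjecture~\ref{conj:bnc}. Theorem~\ref{thm:half} stops at $m=k/2$, and Theorem~\ref{thm:convex} excludes the linear profile. For very large $n$ the bound of Norin and Turcotte is stronger than our bound on $b(G)$, which has the advantage of holding for every $n$.

Section~\ref{sec:prelim} states the results that we quote and transfers them to graphs. Section~\ref{sec:local} proves Theorems~\ref{thm:half} and~\ref{thm:general}, and Section~\ref{sec:convex} proves Theorem~\ref{thm:convex}. Section~\ref{sec:cons} collects the consequences.

\section{Preliminaries}\label{sec:prelim}
\subsection{Covers of metric trees}

\begin{definition}
A \emph{metric tree} $T$ is a finite tree whose edges are intervals of positive length, and $|T|$ is its total length. A list of radii \emph{covers} $T$ if closed balls with these radii can be placed so that their union is $T$. A \emph{decomposition} of $T$ is a finite family of closed subtrees with union $T$ and total length $|T|$. The tree is \emph{$l$-minimal} if $|T|\ge l$ and $T$ decomposes into two subtrees of length at most $l$.
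\end{definition}

\begin{lemma}[Norin--Turcotte, Lemmas~2.6 and~3.1~\cite{NT}]\label{lem:basic}
A metric tree $T$ is covered by one ball of radius $\diam(T)/2$. If $0<l\le|T|$, then $T$ decomposes into subtrees with lengths in $[l,3l]$.
\end{lemma}

\begin{lemma}[Norin--Turcotte, Lemma~3.3~\cite{NT}]\label{lem:NT}
Let $T$ be $l$-minimal, where $l>0$. There are reals $A\ge B\ge0$ with $3A+B=|T|$ and $A\le l/2$ such that one ball of radius $A+B$ covers $T$, and $(\rho,A+B-\rho)$ covers $T$ whenever $A\le\rho\le A+B$.
\end{lemma}

In the notation of~\cite{NT}, $A=|T|/4+a$ and $B=|T|/4-3a$. We note that $|T|/4\le A\le|T|/3$ and $A+B\le|T|/2$.

\begin{theorem}[Wu--Lu, Theorem~1.3~\cite{WuLu}]\label{thm:WL}
If $|T|\ge2a>0$, then there is a random finite cover of $T$ whose radii sum to at most $|T|$, and in which the expected number of radii in any Borel set $J$ is at most $|T|a^{-2}$ times the Lebesgue measure of $J\cap[0,a]$.
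\end{theorem}

\subsection{Passing to graphs}

A connected graph is $D$-burnable if one of its spanning trees is, so we consider only trees. We regard a tree also as a metric tree with edges of length one.

\begin{lemma}\label{lem:round}
If $(\rho_1,\ldots,\rho_m)$ covers a tree as a metric tree, and $s_i$ are integers with $\rho_i<s_i+1/2$, then the tree is $(s_1,\ldots,s_m)$-burnable.
\end{lemma}

\begin{proof}
Move each center to a nearest vertex. A vertex in the $i$th ball is then at distance less than $s_i+1$ from the new center, and this distance is an integer.
\end{proof}

In particular, one ball of radius $s$ covers any tree with at most $2s+1$ vertices.

\begin{lemma}\label{lem:two}
Let $X$ be an $l$-minimal tree, and take $A,B$ from Lemma~\ref{lem:NT}. If nonnegative integers $s,s'$ satisfy $s+1/2>A$ and $s+s'+1>A+B$, then $X$ is $(s,s')$-burnable.
\end{lemma}

\begin{proof}
If $s+1/2>A+B$, one ball suffices. Otherwise choose $\rho\in[A,s+1/2)$ so close to $s+1/2$ that $A+B-\rho<s'+1/2$. Now apply Lemmas~\ref{lem:NT} and~\ref{lem:round}.
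\end{proof}

\begin{corollary}\label{cor:base}
If $1\le s_1<s_2$, then every tree with at most $2s_1+s_2+4$ vertices is $\{s_1,s_2\}$-burnable.
\end{corollary}

\begin{proof}
Suppose the tree has $L\ge1$ edges. It is $L$-minimal, and $L\le2s_1+s_2+3\le3s_2+1$. Hence $A\le L/3<s_2+1/2$ and $A+B\le L/2<s_1+s_2+1$.
\end{proof}

\section{Two-ball reductions and the bounds for all orders}\label{sec:local}
\subsection{Pendant pieces and admissible pairs}

A vertex set $Z$ of a tree $T$ is \emph{removable} if $T-Z$ is a tree or is empty.

\begin{lemma}\label{lem:piece}
Let $r\ge1$ be an integer, and let $T$ be a tree with at least $2r+2$ vertices. One of the following holds.
\begin{enumerate}
\item A removable set of at least $2r$ vertices lies in a ball of radius $r$.
\item There are integers $1\le\alpha\le r<t\le2\alpha+1$ and a removable set $Z$ with
\[
 |Z|\ge\max\{2t,\;t+2\alpha-1\}
\]
such that two balls of integer radii $s,s'\ge0$ cover $Z$ whenever $s\ge\alpha$ and $s+s'\ge t$. Moreover, a removable set of at least $t$ vertices lies in a ball of radius $r$.
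\end{enumerate}
\end{lemma}

\begin{proof}
Root $T$, and let $v$ be a lowest vertex whose subtree has at least $2r+2$ vertices. Let $n_1\ge n_2\ge\cdots$ be the orders of the subtrees rooted at the children of $v$. Then $n_1\le2r+1$. If $n_1\ge2r$, we have (i), so assume $n_1\le2r-1$.

We select some of these subtrees and split them into two groups, each with at most $2r$ vertices. If $\sum_in_i=2r+1$, select all of them, put the first in a group by itself, and let $Z$ be the whole subtree rooted at $v$. Otherwise take the least $j$ with $n_1+\cdots+n_j\ge2r+2$, and let $Z$ be the union of the first $j$ subtrees. If $n_1+\cdots+n_{j-1}\le2r$, put the $j$th in a group by itself. If this sum is $2r+1$, then $j\ge3$ and $n_j\le n_{j-1}\le r$, and we let the last two form a group.

In each case $Z$ is removable and $|Z|\ge2r+2$. The tree $X$ induced on $Z\cup\{v\}$ is $2r$-minimal, and its number $L$ of edges is $|Z|$ or $|Z|-1$. Take $A\le r$ and $B$ from Lemma~\ref{lem:NT}. If $A+B<r+1/2$, then (i) holds by Lemma~\ref{lem:round}. Otherwise put
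\[
 \alpha=\lfloor A+1/2\rfloor,\qquad t=\max\{r+1,\lfloor A+B\rfloor\}.
\]
Since $1/2<A\le r$, we have $1\le\alpha\le r$. Also $A+B-1<t\le A+B+1/2$, so Lemma~\ref{lem:two} gives the covering assertion.

Next, $t\le2A+1/2<2\alpha+3/2$, so $t\le2\alpha+1$. We have $2t\le\max\{2r+2,L\}\le|Z|$. The integer $t+2\alpha$ is at most $3A+B+3/2=L+3/2$, so $t+2\alpha-1\le|Z|$. Finally, the larger group is removable, lies in a ball of radius $r$, and has at least $\lceil L/2\rceil\ge t$ vertices.
\end{proof}

\begin{definition}
Let $D$ be a set of $m$ positive integers with maximum $r$, and let $\alpha,t$ be integers with $1\le\alpha\le r<t\le2\alpha+1$. A pair $(s,s')$ of distinct elements of $D$ is \emph{admissible} if $s\ge\alpha$ and $s+s'\ge t$.
\end{definition}

The next lemma is the key step. Its intervals are intervals of integers.

\begin{lemma}\label{lem:select}
If there is no admissible pair, then $r+m\le t$. Otherwise the least sum $\sigma$ of an admissible pair satisfies
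\[
 \sigma=t\qquad\text{or}\qquad\sigma+2m-1\le\max\{2t,\;t+2\alpha-1\}.
\]
\end{lemma}

\begin{proof}
If there is no admissible pair, the $m-1$ elements other than $r$ lie in $[1,t-r-1]$. This proves the first assertion.

Now suppose that $u=\sigma-t\ge1$. Let $h_1<\cdots<h_p$ be the elements of $D$ that are at least $\alpha$, and let $D_0\subseteq[1,\alpha-1]$ consist of the others. Each interval $I_j=[t-h_j,\sigma-h_j-1]$ consists of $u$ positive integers. By the minimality of $\sigma$, it is disjoint from $D_0$.

\smallskip
\noindent\textit{Case 1. $\sigma-h_1\le\alpha$.}
The $I_j$ are $p$ distinct intervals in $[1,\alpha-1]$, so their union has at least $p+u-1$ elements. Hence $m\le p+(\alpha-1)-(p+u-1)=\alpha-u$, and $\sigma+2m-1\le t+2\alpha-u-1$.

\smallskip
\noindent\textit{Case 2. $\sigma-h_1>\alpha$.}
Put $\beta=\min\{\alpha,t-h_1\}$. Then $2\beta\le t$. Since $D_0$ avoids $I_1$, we have $D_0\subseteq[1,\beta-1]$. Thus $h_1$ forms no admissible pair with an element of $D_0$, and so $p\ge2$. As $h_1+h_2\ge2\alpha+1\ge t$, we get $\sigma\le2h_2-1$. The $p-2$ numbers $t-h_j$ with $j\ge3$ lie in $[1,t-h_2-1]\setminus D_0$.

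If $\sigma-h_2\le\beta$, these numbers and $I_2$ are disjoint subsets of $[1,\beta-1]\setminus D_0$. Therefore $m\le p+(\beta-1)-(p-2)-u=\beta+1-u$, and $\sigma+2m-1\le t+2\beta+1-u\le2t$.

If $\sigma-h_2>\beta$, then $D_0\subseteq[1,t-h_2-1]$, because $D_0$ avoids $I_2$. Therefore $m\le t-h_2+1$, and $\sigma+2m-1\le(2h_2-1)+2(t-h_2+1)-1=2t$.
\end{proof}

\subsection{The potential}

For a set $D=\{s_1<\cdots<s_m\}$ of positive integers, put
\[
 \Phi(D)=\sum_{j=1}^m\Bigl(s_j+\min\Bigl\{j,\frac{s_j+j+1}{3}\Bigr\}\Bigr).
\]

\begin{lemma}\label{lem:potential}
Let $r=s_m$.
\begin{enumerate}
\item Deleting an element $s$ lowers $\Phi$ by at most $s+m$.
\item Deleting two elements with sum $\sigma$ lowers $\Phi$ by at most $\sigma+2m-1$.
\item Deleting two elements with sum $\sigma\ge r+1$ lowers $\Phi$ by at most $2\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $j$th term is at most $s_j+j$, and its deletion lowers each later term by at most one. This proves (i), and (ii) follows.

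For (iii), let $s>s'$ be the deleted elements. For integers $x\ge1$, let $a(x)$ count the indices $j\le m$ with $2j\ge x$, and let $b(x)$ count those with $s_j+1\ge x$. Both sets of indices are terminal segments of $\{1,\ldots,m\}$. Hence
\[
 3\Phi(D)=3\sum_js_j+\frac{m(m+1)}2+\sum_j\min\{2j,s_j+1\},
 \qquad
 \sum_j\min\{2j,s_j+1\}=\sum_{x\ge1}\min\{a(x),b(x)\}.
\]
Define $a',b'$ in the same way after the deletion, and put $d=\min\{a,b\}-\min\{a',b'\}$. This function takes values in $\{0,1,2\}$. Let $x_i$ be the largest $x$ with $d(x)\ge i$, or $0$ if there is none. Since $\sum_xd(x)\le x_1+x_2$, it suffices to prove
\begin{equation}\label{eq:goal}
 2m-1+x_1+x_2\le3\sigma.
\end{equation}

Clearly $x_1\le r+1$. For $x\le r+1$ we have $b(x)\le r-x+2$ and $a'(x)\ge m-(x+3)/2$. If $d(x)>b(x)-b'(x)$, then $a'(x)<b'(x)$, and so $d(x)\le b(x)-a'(x)$. Thus
\begin{equation}\label{eq:far}
 d(x)>b(x)-b'(x)\quad\Longrightarrow\quad x\le2r-2m+7-2d(x).
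\end{equation}

If $x_2>s'+1$, then \eqref{eq:far} gives $x_2\le2r-2m+3$, and the left side of \eqref{eq:goal} is at most $3r+3\le3\sigma$. Assume that $x_2\le s'+1$. If $x_1\le s+1$, the left side is at most $2m+1+\sigma\le3\sigma$, because $m\le r<\sigma$. If $x_1>s+1$, then $r\ge s+1\ge s'+2$, and \eqref{eq:far} gives $x_1\le2r-2m+5$. The left side is then at most $2r+5+s'\le3r+3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We use induction on $m$ for a tree $T$ of order at most $s_1+\Phi(D)$. For $m=1$ this bound is $2s_1+1$, and for $m=2$ Corollary~\ref{cor:base} applies. Let $m\ge3$ and $r=s_m$. We may assume that $T$ has at least $2r+2$ vertices.

Deleting radii does not lower $\min D$. It is therefore enough to use one or two radii to cover a removable set whose size is at least the resulting decrease in $\Phi$. Apply Lemma~\ref{lem:piece}. In outcome (i), use the radius $r$; the decrease is at most $r+m\le2r$. In outcome (ii) with no admissible pair, again use $r$; the decrease is at most $r+m\le t$. Otherwise cover $Z$ by an admissible pair of least sum $\sigma$. If $\sigma=t$, the decrease is at most $2t\le|Z|$ by Lemma~\ref{lem:potential}(iii). If not, it is at most $\sigma+2m-1\le|Z|$ by Lemmas~\ref{lem:potential}(ii) and~\ref{lem:select}.
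\end{proof}

\subsection{The sharp bound}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
The spider with $m$ legs of length $k$ and one leg of length $k-1$ has $(m+1)k$ vertices. Its $m+1$ leaves are pairwise at distance at least $2k-1$, so no ball of radius at most $k-1$ contains two of them. This proves the second assertion. Such spiders were also used by Land and Lu~\cite{LandLu}.

For the first assertion, we show that if $D=\{s_1<\cdots<s_m\}$ satisfies $2s_1>s_m$, then every tree of order at most
\[
 \Psi(D)=s_1+m-1+\sum_{j=1}^m(s_j+j)
\]
is $D$-burnable. The set $\{k-m,\ldots,k-1\}$ satisfies the hypothesis and has $\Psi=(m+1)k-1$.

The hypothesis passes to subsets, and we use induction on $m$. The case $m=1$ is clear, and $m=2$ is Corollary~\ref{cor:base}. Let $m\ge3$ and $r=s_m$. Then $m\le r-s_1+1\le s_1$, and hence $2m\le r+1$. Deleting $r$ lowers $\Psi$ by $r+m+1$. Deleting two radii with sum $\sigma$ lowers $\Psi$ by $\sigma+2m+1-g$, where $g\ge0$ is the increase in $\min D$.

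As before, we apply Lemma~\ref{lem:piece}. In outcome (i) we use $r$, since $r+m+1\le2r$. In outcome (ii) with no admissible pair we also use $r$, since $t\ge r+s_{m-1}+1\ge r+m+1$. Suppose now that an admissible pair exists.

\smallskip
\noindent\textit{Case 1. $s_1+s_2\ge t$ and $s_2\ge\alpha$.}
Use $(s_2,s_1)$. Here $g\ge2$ and $s_1+s_2\le2r-2m+3$. The decrease is at most $2r+2\le|Z|$.

\smallskip
\noindent\textit{Case 2. $s_1+s_2\ge t$ and $s_2<\alpha$.}
Use $(h,s_1)$, where $h$ is the least element of $D$ with $h\ge\alpha$. Here $g\ge1$ and $m\le(\alpha-s_1)+(r-h+1)$. Also $m\le s_1\le\alpha-2$. The decrease is at most
\[
 h+s_1+2m\le m+\alpha+r+1\le t+2\alpha-2\le|Z|.
\]

\noindent\textit{Case 3. $s_1+s_2<t$.}
Then $t\ge2s_1+2\ge r+3$. Use an admissible pair of least sum $\sigma$. If $\sigma=t$, the decrease is at most $t+2m+1\le t+r+2\le|Z|$. Otherwise apply Lemma~\ref{lem:select} to $D\cup\{1\}$. This set has $m+1$ elements, and it has the same admissible pairs as $D$ because $r+1<t$. We obtain $\sigma+2m+1\le|Z|$.
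\end{proof}

\section{Strictly convex sequences of radii}\label{sec:convex}
\subsection{Notation and the path decomposition}

Fix $f$ as in Theorem~\ref{thm:convex}. The function $F=1-f^{-1}$ is continuous, strictly decreasing, and strictly convex. Let $\varpi$ be its modulus of continuity, and put $c=2\int_0^1F=2\int_0^1f\le1$. Write $o(1)$ for a quantity that tends to zero uniformly as $\eta\to0$. Then
\begin{equation}\label{eq:tail}
 |\{i:\rho_i>x\}|=(F(x)+o(1))m\quad(0\le x\le1),
 \qquad L:=2\sum_i\rho_i=(c+o(1))m.
\end{equation}
So the subintervals of $[0,1]$ of a fixed positive length all contain at least a fixed positive proportion of the radii. We call $2\rho$ the \emph{width} of a ball of radius $\rho$.

Let $T$ be the tree to be covered. We may assume that $|T|=L$: attach an extra segment, and afterwards move each center to its nearest point in the original tree.

Let $P_0$ be a longest path of $T$, and root $T$ at one of its ends. For $j\ge1$, let $P_j$ be a longest path that meets $P_0\cup\cdots\cup P_{j-1}$ only in an end $v_j$, and continue until $T$ is exhausted. The lengths $\ell_j=|P_j|$ are nonincreasing. From each of its points other than $v_j$, the path $P_j$ descends to a deepest descendant of that point; the same holds for all points of $P_0$. Both ends of $P_0$ are at distance at least $\ell_j$ from $v_j$.

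For $\delta>0$, let $N(\delta)$ be the number of $j\ge1$ with $\ell_j>\delta$. Let $K_\delta$ be the union of $P_0$ and these paths. It is a subtree, and every point of $T$ is within $\delta$ of it.

\begin{lemma}\label{lem:layers}
Let $N=N(\delta)$, and let $\Delta$ be the sum of $\min\{\ell_j,1\}$ over the $j\ge1$ with $\ell_j>\delta$. Then $K_\delta$ decomposes into at most $2N+1$ arcs and at most $N$ subtrees $Y$ of diameter at most $1$ such that $\sum_Y(|Y|-\diam Y)\ge\Delta/18$.
\end{lemma}

\begin{proof}
Choose $u$ uniformly in $[0,1/2)$, and cut $K_\delta$ at all points whose distance from the root lies in $u+\frac12\mathbb Z$. Almost surely no branch point is cut. The subtrees $Y$ are the pieces that contain branch points. The rest of $K_\delta$ consists of at most one arc in each of its at most $2N+1$ maximal unbranched segments.

Let $t_j\in(0,1/2)$ be the distance from the root to $v_j$, minus $u$, reduced modulo $1/2$. If $v_j\in Y$, then $|P_j\cap Y|=\min\{\ell_j,1/2-t_j\}$, and $v_j$ is at distance at least $\min\{\ell_j,t_j\}$ from the top of $Y$.

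Let $P_i$ be the path through the top of $Y$. The lower end of $P_i\cap Y$ is farthest from the top, so it is an end of a longest path of $Y$. That path may be taken either to be $P_i\cap Y$, or to climb $P_i$ to some $v_j$ and then descend $P_j$. In both cases
\[
 |Y|-\diam Y\ge\sum_{j:\,v_j\in Y,\ \ell_j>\delta}\min\{\ell_j,\,t_j,\,1/2-t_j\}.
\]
With probability $1/3$ we have $1/6\le t_j\le1/3$, and the $j$th term is then at least $\min\{\ell_j,1\}/6$. Now take expectations.
\end{proof}

\subsection{Trees with many branches}

\begin{proposition}\label{prop:many}
Let $0<\delta\le1/4$ and $0<\kappa\le1$. If $\eta$ is sufficiently small and $N(\delta)>\kappa m$, then the radii cover $T$.
\end{proposition}

\begin{proof}
\textit{Step 1. Pieces that save length.}
Put $l=20/\kappa$, and decompose $T$ into pieces with lengths in $[l,3l]$. There are at most $\kappa m/10$ pieces, and fewer points shared by two pieces.

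Consider the lowest arc of length $\delta$ on each $P_j$ with $j\ge1$ and $\ell_j>\delta$. These arcs are disjoint. At most $\kappa m/10$ of them fail to lie in a single piece, and at most $\kappa m/5$ lie in pieces containing at most two of them. A piece contains at most $3l/\delta$ of them. Hence at least $\kappa\delta m/(5l)$ pieces contain three such arcs.

Let $X$ be one of these pieces. The upper end of each arc is at distance exactly $\delta$ from its deepest descendant, so none of the three is a descendant of another. Therefore $X$ contains a spider $S$ with three legs of length $\delta$. A ball of radius $5\delta/4$ covers $S$ and all components of $X\setminus S$ of depth at most $\delta/4$. There are at most $12l/\delta$ other components. By Lemma~\ref{lem:basic}, we can cut them into at most $12l/\delta+9l$ subtrees of length at most $1$. Cover each of these by a ball whose width equals its length. Thus $X$ is covered by at most $C=1+12l/\delta+9l$ balls of radii in $(0,1/2]$ and total width at most $|X|-\delta/2$.

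\smallskip
\noindent\textit{Step 2. Setting radii aside.}
By strict convexity, $F(x)=\int(a-x)_+\,d\omega(a)$ for a measure $\omega$ on $(0,1]$ that is finite away from $0$ and positive on every nontrivial interval. Put $\tau=\delta/(100C)$. Let $w>0$ be the least $\omega$-measure of an interval $(j\tau,(j+1)\tau]\subseteq(0,1]$ with $j\ge1$, and put
\[
 \varepsilon=\min\{\kappa\delta/(5l),\,\tau w/C\},\qquad
 \theta=\min\{\varepsilon\delta/100,\,F(3/4)/4\}.
\]
Cover $n=\lfloor\varepsilon m\rfloor$ pieces as in Step~1. Call the balls used \emph{special}, and let $\Gamma$ be their total width. The other pieces have total length $L'\le L-\Gamma-n\delta/2$.

Let $\omega_j$ be the restriction of $\omega$ to $(j\tau,(j+1)\tau]$, scaled to have mass one, and put
\[
 h_j(x)=\int(a-x)_+\,d\omega_j(a),\qquad g_j=\frac{h_{j+2}-h_j}{h_{j+2}(0)-h_j(0)}.
\]
The denominator is at least $\tau$. The function $g_j$ is nonincreasing, equals $1$ on $[0,j\tau]$, and vanishes beyond $(j+3)\tau$. Let $mG$ be the sum of $g_{\lceil\rho/\tau\rceil}$ over the special radii $\rho$. Then at most $mG(x)$ special radii exceed $x$, the function $G$ vanishes on $[3/4,1]$, and $2m\int G\le\Gamma+8\tau Cn$.

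We have $F-G=\int(a-x)_+\,d\omega'(a)$, where $\omega'\ge(1-C\varepsilon/(\tau w))\,\omega\ge0$. So $F-G$ is convex and nonincreasing. By taking the maximum of $0$ and finitely many supporting lines of $F-G-2\theta$, we obtain a nonincreasing, convex, piecewise linear $F_1$ with
\[
 (F-G-3\theta)_+\le F_1\le(F-G-2\theta)_+.
\]
Its first zero $x_0$ lies in $(3/4,1)$. Write $F_1(x)=\sum_a\nu_a(1-x/a)_+$, a finite sum with $0<a\le x_0$ and $\nu_a\ge0$. Put $c_1=\sum_aa\nu_a=2\int F_1$. For small $\eta$,
\[
 mc_1-L'\ge(cm-L)+n\delta/2-8\tau Cn-6\theta m>0.
\]

\noindent\textit{Step 3. Sampling.}
Independently for each remaining piece, choose $a$ with probability $a\nu_a/c_1$ and then a cover from Theorem~\ref{thm:WL} with this $a$. Let $R(x)$ count the sampled radii greater than $x$. Then $\mathbb ER(x)\le(L'/c_1)F_1(x)\le mF_1(x)$.

Fix $\xi>0$ with $\varpi(\xi)\le\theta/2$. By Markov's inequality, $R(0)\le m(F_1(0)+\theta)$ with probability at least $\theta/(1+\theta)$. For $x\ge\xi$, each piece contributes at most $3l/\xi$ to $R(x)$, so $R(x)$ has variance $O(m)$. By Chebyshev's inequality, for large $m$ there is an outcome with $R(x)\le m(F_1(x)+\theta)$ at every multiple $x$ of $\xi$ in $[0,1]$, and with all radii in $(0,x_0]$.

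Since $R$ and $G$ are nonincreasing, it follows that $R(x)\le m(F(x)-G(x)-\theta/2)$ for $0\le x<x_0$. Hence at most $m(F(x)-\theta/2)$ of the sampled and special radii exceed such an $x$, and none exceeds $x_0$. By \eqref{eq:tail}, we can match these radii to distinct $\rho_i$ that are at least as large.
\end{proof}

\subsection{Trees with few branches}

\begin{proposition}\label{prop:few}
There are $\delta_*\in(0,1/4]$ and $\kappa\in(0,1]$, depending only on $f$, such that if $\eta$ is sufficiently small and $N(\delta_*)\le\kappa m$, then the radii cover $T$.
\end{proposition}

\begin{proof}
Put $\delta_1=c/4$. For $1\le i\le41$, put $\tau_i=\delta_i/500$ and $q_i=\lceil280/\tau_i\rceil$, and choose $0<\delta_{i+1}<\tau_i/(12q_i)$ with $q_i\varpi(3\delta_{i+1})\le c/1000$. Let $\delta_*=\delta_{42}$. We take $\kappa$ small in terms of these constants, and then take $\eta$ small.

For some $i\le41$, the paths $P_j$ with $j\ge1$ and $\delta_{i+1}<\ell_j\le\delta_i$ have total length $M\le\frac1{41}\sum_{j\ge1}\min\{\ell_j,1\}$. Call these paths \emph{medium}, and write $\delta,\delta',\tau,q$ for $\delta_i,\delta_{i+1},\tau_i,q_i$. Call the components of $T\setminus K_{\delta'}$ \emph{twigs}, and let $W$ be their total length. Each twig has depth at most $\delta'$. With $N$ and $\Delta$ as in Lemma~\ref{lem:layers},
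\begin{equation}\label{eq:small}
 N\le\kappa m,\qquad M\le\kappa m,\qquad M\le(\Delta+W)/40,\qquad \delta N\le\Delta.
\end{equation}

\noindent\textit{Step 1. The branch points.}
Decompose $K_\delta$ by Lemma~\ref{lem:layers}. Assign each component of $T\setminus K_\delta$ to an arc or subtree that contains its point of attachment. If a subtree $Y$ receives medium paths of total length $M_Y$, then $Y$ and its components have diameter at most $\diam Y+2\min\{\delta,M_Y+\delta'\}\le3/2$. Cover them by one ball whose radius exceeds half of this bound by at most $\tau$. Since $N\le\kappa m$, distinct radii are available for all $Y$.

For each arc, take a unit-speed walk from one end to the other that traverses the arc once and its medium paths twice. Place the parameter intervals of these walks end to end to form $[0,\Lambda]$, where $\Lambda\le L+M$. The at most $2N$ points at which one walk ends and the next begins are \emph{breaks}. Give each uncovered twig a parameter at which its walk visits its point of attachment. Let $\mu$ be the measure that places the length of each such twig at its parameter. Its mass is at most $W$.

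By Lemma~\ref{lem:layers} and \eqref{eq:small}, the unused balls have total width at least
\begin{equation}\label{eq:budget}
 \Lambda+W+\Delta/18-M-4\tau N\ge\Lambda+W/2+8\tau N.
\end{equation}
If $\Lambda<100$, then $2N+201$ balls of radius at least $1/2$ cover the walks and their twigs, and we are done. So assume that $\Lambda\ge100$. Divide $[0,\Lambda]$ into $20$ equal closed intervals, and choose one, $I$, with $\mu(I)\le W/10$.

\smallskip
\noindent\textit{Step 2. Two sweeps.}
We sweep from $0$ to the right and from $\Lambda$ to the left, stopping each sweep once it reaches $I$. We describe the first; the second is symmetric.

Call $e\ge0$ a \emph{margin} at $x$ if every twig of the current walk, with parameter $z$, has depth at most $e+|z-x|$. Both $\delta'$ and $\mu([x-\delta',x+\delta'])$ are margins at $x$. If $e,e'$ are margins at $x<y$, then the part of the current walk with parameters in $[x,y]$, together with its twigs, has diameter at most $e+(y-x)+e'$. We enter each walk with margin $\delta'$. The exception is $N=0$, when the only walk joins the ends of $P_0$ and we start with margin $0$.

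Call a radius \emph{large} if it exceeds $\tau$, and \emph{fine} if it lies in $[\tau/2,\tau]$. Suppose that we are at $x$ with margin $e\le\delta'$. Take $q$ unused radii that differ pairwise by more than $3\delta'$. We take fine radii if the next break is closer than $3$, and large radii otherwise. As $\rho$ runs over these radii, the windows $[x+2\rho-3\delta',\,x+2\rho+\delta']$ are disjoint subsets of $[x,x+3]$. Choose $\rho$ whose window has least $\mu$-measure, and let $e'$ be the smaller of this measure and $\delta'$. Then
\[
 e'\le\mu([x,x+3])/q,
\]
and $e'$ is a margin at $y=x+2\rho-e-e'$. So the ball of radius $\rho$ covers the current walk and its twigs from $x$ to $y$. If $y$ is at or beyond the next break, call the step \emph{final} and resume at that break. Otherwise continue from $y$ with margin $e'$.

A nonfinal step advances by at least $\tau/2$. Hence each point lies in the interval $[x,x+3]$ of at most $7/\tau$ nonfinal steps of each sweep. The sum of $2e'$ over all nonfinal steps is therefore at most $28W/(\tau q)\le W/10$. The two sweeps do not meet, because $I$ has length at least $5$.

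We check that the required radii are available. The interval $[\tau/2,\tau]$ contains $q$ subintervals of length $\tau/(4q)$ separated by more than $3\delta'$. Each contains a fixed positive proportion of all radii. So far at most $N+14(2N+1)/\tau$ fine radii have been used, which is less than half of the supply in any one subinterval when $\kappa$ is small.

If $q$ separated large radii were unavailable, the unused large radii would lie in $q$ intervals of length $3\delta'$. The large balls used in the sweeps would then have total width at least
\[
 L-2\tau m-2q(\varpi(3\delta')+o(1))m-2N\ge0.99L.
\]
But their total width is at most $0.95\Lambda+4+2\delta'm\le0.96L$, a contradiction.

\smallskip
\noindent\textit{Step 3. The remaining radii.}
What is left consists of parts of walks with parameters in $I$. Modify them to traverse each of their twigs twice. This adds at most $2\mu(I)\le W/5$ to their length. A ball of radius $\rho$ covers any subwalk of length $2\rho$.

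Cover these walks one after another. Use a large radius whenever one is unused and a length of at least $2$ remains in the current walk. Otherwise use a radius at most $\tau$. While large radii remain, each walk uses smaller balls of total width at most $3$, and the unused fine balls have total width greater than $3(2N+1)$. Thus the procedure can fail only by using every ball.

Suppose that it fails. The sweeps and Step~3 together waste at most $2\tau$ at the end of a walk, and they do so at most once for each break. The initial margins total at most $4N\delta'$. Hence the balls left after Step~1 have total width less than or equal to
\[
 \Lambda+W/10+W/5+4\tau N+4N\delta',
\]
and the inequality is strict because part of a walk is uncovered. This contradicts \eqref{eq:budget}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Take $\delta_*$ and $\kappa$ from Proposition~\ref{prop:few}. Apply that proposition if $N(\delta_*)\le\kappa m$, and Proposition~\ref{prop:many} otherwise.
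\end{proof}

\section{Consequences}\label{sec:cons}
\subsection{The burning number}

\begin{corollary}\label{cor:burn}
For $k\ge2$, every connected graph with at most $(5k^2-3k+4)/6$ vertices is $\{1,\ldots,k-1\}$-burnable. Consequently, every connected graph $G$ of order $n$ satisfies
\[
 b(G)\le\Bigl\lceil\sqrt{6n/5}+3/10\Bigr\rceil.
\]
\end{corollary}

\begin{proof}
For $s_j=j$, the bound in Theorem~\ref{thm:general} is $1+\sum_{j=1}^{k-1}(5j+1)/3=(5k^2-3k+4)/6$. If $k\ge\sqrt{6n/5}+3/10$, then $k\ge2$ and $6n\le5k^2-3k+9/20$.
\end{proof}

For minimum degree at least three, Bastide et al.~\cite{Bastide} proved $b(G)\le\lceil\sqrt n\rceil+2$, and Norin and Turcotte~\cite{NT} obtained the conjectured bound for sufficiently large $n$. The leaf-deletion argument of~\cite{Bastide} now gives an explicit range.

\begin{corollary}
Conjecture~\ref{conj:bnc} holds for every connected graph with minimum degree at least three and more than $576$ vertices.
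\end{corollary}

\begin{proof}
Let $k=\lceil\sqrt n\rceil\ge25$. By Kleitman and West~\cite{KW}, the graph has a spanning tree with at least $n/4+1$ leaves. Deleting the leaves gives a tree of order at most $3k^2/4-1\le(5k^2-13k+12)/6$. By Corollary~\ref{cor:burn}, this tree is $\{1,\ldots,k-2\}$-burnable. Increasing each radius by one covers the leaves.
\end{proof}

\subsection{Radii for which paths are extremal}

\begin{corollary}\label{cor:discrete}
Let $f$ and $\eta$ be as in Theorem~\ref{thm:convex}, and let $m\ge1/\eta$. Let $0\le s_1\le\cdots\le s_m$ be integers with $|(2s_i+1)/(2s_m+1)-f(i/m)|\le\eta$ for all $i$. Then every connected graph with at most $\sum_i(2s_i+1)$ vertices is $(s_1,\ldots,s_m)$-burnable, while the path with one more vertex is not. In particular, this holds for $s_i=\lfloor i^p\rfloor$ when $p>1$ is fixed and $m$ is sufficiently large.
\end{corollary}

\begin{proof}
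We may assume that the graph is a tree of order $n\ge2$. Put $\lambda=(n-1)/\sum_i(2s_i+1)<1$. After rescaling, Theorem~\ref{thm:convex} shows that the radii $\lambda(s_i+1/2)$ cover it as a metric tree. Now apply Lemma~\ref{lem:round}. A ball of radius $s$ in a path has at most $2s+1$ vertices, which proves sharpness. For the last assertion, take $f(x)=x^p$.
\end{proof}

\begin{remark}
The radii in Theorem~\ref{thm:convex} need not form a convex sequence, and they need not be distinct. In this stable form the theorem fails for $f(x)=x$. A small perturbation of $\rho_i=i/m$ within $[0,1]$ gives $2\sum_i\rho_i>m+1$, and then a star with $m+1$ arms slightly longer than $1$ cannot be covered. The same star rules out every strictly concave profile. The linear profile of Conjecture~\ref{conj:bnc} thus separates the convex profiles, for which paths are extremal, from the concave ones, for which they are not.
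\end{remark}

\end{document}
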